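\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Clustering of large deviations events without assumptions on the tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How long does a large deviation last? For moving sums the answer is known for exponentially light tails (the ``conspiracy'' principle) and for regularly varying tails (the ``catastrophe'' principle). We treat an arbitrary noise distribution and an arbitrary level. We give an exact formula for the law of the cluster, and we show that its length is the number of noise variables one must observe in order to detect the conditioning. We classify the limit laws on all scales shorter than the window by a L\'evy--Khintchine formula, and on all scales when the noise has a finite variance. The two principles turn out to be the extreme cases. For a window of length $n$ and an event of small probability $p$, the mean cluster size lies asymptotically between $n/(2\log(1/p))$ and $n$, and both constants are optimal. The scaling limits extend to finite moving averages with nonnegative coefficients.
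\end{abstract}

\maketitle

\section{Introduction}

The harm done by a period of unusually high losses, loads or temperatures depends on how long it lasts, as well as on how likely it is. For a stationary process this leads to the question of how large deviation events cluster.

The known answers depend on the tails. Chakrabarty and Samorodnitsky (2024) considered short memory moving averages with non-lattice noise having all exponential moments. There the noise variables conspire to follow a tilted law, and the cluster is finite. Wang and Samorodnitsky (2025) considered regularly varying noise. There one catastrophic noise variable is responsible, and the cluster is as long as the window. The long memory versions are in Chakrabarty and Samorodnitsky (2023) and Wang and Samorodnitsky (2026).

These works begin with a precise description of how the rare event occurs, and this is why they need regular tails. Such descriptions are delicate for Weibull and lognormal tails, and at levels where two mechanisms compete; see Denisov, Dieker and Shneer (2008). The approach of this paper requires no estimate of the probability of the rare event, and it applies to every distribution.

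Let $(Z_i)_{i\in\mathbb Z}$ be i.i.d.\ real random variables with law $F$. For a window length $n$ and a level $x$ put
\begin{equation}\label{e:def}
S_j=\sum_{i=j}^{j+n-1}Z_i,\quad B_j=\{S_j>x\},\quad p=P(B_0),\quad H=\log\frac1p,\quad \Q=P(\,\cdot\mid B_0).
\end{equation}
Our only standing assumption is $0<p<1$. In limit statements both $F$ and $x$ may depend on $n$. Following Wang and Samorodnitsky (2025), we describe the cluster by
\[
J^+=\inf\{j>0: B_j\text{ fails}\},\qquad J^-=\sup\{j<0:B_j\text{ fails}\}.
\]
Write $m_k=\Q(J^+>k)$. By stationarity,
\begin{equation}\label{e:joint}
\Q(J^+>i,\ -J^->j)=m_{i+j},\qquad i,j\ge0,
\end{equation}
so the sequence $(m_k)$ determines the joint law. The regularly varying limit $(J^+,-J^-)/n\Rightarrow(U,1-U)$, with $U$ uniform, corresponds to $m_{\lfloor tn\rfloor}\to1-t$. We also study
\[
q_k=P\Bigl(\max_{0\le j\le k}S_j>x\Bigr),\qquad \theta=\Q(B_1^c\cap\dots\cap B_n^c).
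\]
The number $\theta$ is the fraction of exceedances that end a cluster, so $1/\theta$ is the mean number of exceedances in a cluster.

The maximum in $q_k$ is the scan statistic, or the Erd\H os--R\'enyi maximum; see Glaz, Naus and Wallenstein (2001). Under exponential moment conditions it was analyzed by Koml\'os and Tusn\'ady (1975), Deheuvels and Devroye (1987) and Novak (1997), and series of Spitzer's type appear in that literature as limiting constants. We use Spitzer's combinatorial lemma before any limit is taken. We combine it with the universal law of the number of records of a symmetric random walk (Sparre Andersen's theorem; see Majumdar and Ziff (2008)), with Hellinger transforms as in Le Cam (1986), and with the entropy argument for finite de Finetti theorems in Berta, Gavalakis and Kontoyiannis (2023).

\begin{remark}
We gain generality in the noise at the expense of generality in the coefficients. Our processes are one-dimensional, and Theorem \ref{t:ma} covers only finitely many nonnegative coefficients. Thus we do not recover the results on infinite moving averages cited above. Remark \ref{r:ma} shows that some such restriction is necessary when nothing is assumed about the noise.
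\end{remark}

We write $\Sigma_k=Z_0+\dots+Z_{k-1}$ and $\cF_k=\sigma(Z_0,\dots,Z_{k-1})$. Product measures are written $F^k$, relative entropy is $\KL$, and $C$ is an absolute constant that may change from line to line.

Section \ref{s:main} contains the results, and Section \ref{s:prelim} the preliminary lemmas. The exact formula and its corollaries are proved in Section \ref{s:prop}, and the five theorems in Sections \ref{s:detect}--\ref{s:ma}. One lemma is proved in the Appendix.

\section{Main results}\label{s:main}

Our first result identifies the length of the cluster. For $1\le k\le n$ let $\delta_k$ be the total variation distance between the $\Q$-law of $(Z_0,\dots,Z_{k-1})$ and $F^k$.

\begin{theorem}\label{t:detect}
For all $F$, $x$ and $1\le k\le n$,
\[
\exp\Bigl\{-C\log^2\frac e{1-\delta_k}\Bigr\}\le m_k\le1-\delta_k,\qquad 1-m_k\le32\,\delta_k\log\frac e{\delta_k}.
\]
In particular, along any sequence of models, $m_k\to1$ if and only if $\delta_k\to0$, and $m_k\to0$ if and only if $\delta_k\to1$.
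\end{theorem}

\begin{remark}
The cluster lasts for as long as its cause is statistically invisible. A fixed exponential tilt is detected from a bounded number of observations, whereas finding one large value takes a number of order $n$. We will see that always $\delta_k\le(kH/2n)^{1/2}$, so a cluster is unlikely to be much shorter than $n/H$. Related bounds for two time points are known as the noise stability of half-spaces; see Peres (2004) and Keller and Klein (2019).
\end{remark}

We turn to the limit laws. Let $V_s=U_s\prod_{r<s}(1-U_r)$, $s\ge1$, where the $U_s$ are i.i.d.\ standard uniform. Independently, let $(\omega_s)$ be i.i.d.\ with the Cauchy law
\[
\nu(d\omega)=\frac{d\omega}{2\pi(1/4+\omega^2)} .
\]
For a nonnegative function $f$, possibly random but independent of these variables, put $\langle f\rangle=\sum_sV_sf(\omega_s)$.

\begin{theorem}\label{t:class}
Let $F=F_n$ and $x=x_n$ be arbitrary.

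(a) Every sequence $n\to\infty$ has a subsequence along which $m_k\to E\langle u\rangle^k$ for all $k$. Here $u(\omega)=|\int e^{\ii\omega z}\varrho(dz)|^2$ for a random measure $\varrho$ on $\mathbb R$ with $\int e^{\pm z/2}\varrho(dz)\le1$.

(b) Let $\ell_n\to\infty$ and $\ell_n/n\to0$. Every sequence $n\to\infty$ has a subsequence along which, under $\Q$,
\[
(J^+,-J^-)/\ell_n\Rightarrow(\mathcal E_1,\mathcal E_2)/\langle\Psi\rangle\quad\text{in }[0,\infty]^2.
\]
Here $\mathcal E_1,\mathcal E_2$ are standard exponential, independent of each other and of $\langle\Psi\rangle$, and
\begin{equation}\label{e:LK}
\Psi(\omega)=\kappa+\sigma^2\Bigl(\frac14+\omega^2\Bigr)+\int_0^\infty\bigl(\cosh(z/2)-\cos\omega z\bigr)\,\Pi(dz)
\end{equation}
for a random triple $\kappa\in[0,\infty]$, $\sigma\ge0$, $\Pi$, with $\int(\cosh(z/2)-1)\,\Pi(dz)<\infty$.
\end{theorem}

For a fixed noise with a finite variance the list becomes shorter, and we can add the remaining scale $n$. Let $W$ be a standard Brownian motion. For $0<t<1$ and $y\in[-\infty,\infty)$ put
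\[
\gamma_t(y)=P\bigl(W(s+1)-W(s)>y\text{ for }0\le s\le t\ \big|\ W(1)>y\bigr),
\]
and set $\gamma_t(\infty)=0$.

\begin{theorem}\label{t:var}
Let $F$ be fixed, with mean $0$ and variance $1$, and let $x_n$ be any levels with $p\to0$.

(a) In Theorem \ref{t:class}(b) one can take $\Pi=0$.

(b) Every sequence $n\to\infty$ has a subsequence along which
\[
m_{\lfloor tn\rfloor}\to E\bigl[(1-t)^K\gamma_t(Y)\bigr],\qquad0<t<1,
\]
for random $K\in\{0,1,\dots,\infty\}$ and $Y\in[-\infty,\infty]$, with $Y=\infty$ on $\{K=0\}$.
\end{theorem}

\begin{remark}
In part (b), $K$ is the number of catastrophic noise values, and $Y\sqrt n$ is the amount that the other values must supply. The law $(U,1-U)$ is the case $K=1$, $Y=-\infty$.

The laws in part (a) are explicit. By the identity of Cifarelli and Regazzini (1990), for a deterministic $\Psi$ and $s>0$,
\[
\int_0^\infty e^{-st}Ee^{-t\langle\Psi\rangle}\,dt=\exp\Bigl\{-\int\log(s+\Psi)\,d\nu\Bigr\}.
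\]
When $\Pi=0$ this equals $\bigl(\sigma/2+\sqrt{s+\kappa+\sigma^2/4}\,\bigr)^{-2}$.
\end{remark}

The next theorem says that a single catastrophe gives the longest clusters, and a Gaussian conspiracy the shortest.

\begin{theorem}\label{t:sharp}
(a) For all $F$, $x$ and $0\le k\le n$,
\[
m_k\le p+1-k/n,\qquad q_k\le16\,p\,(1+kH/n).
\]

(b) For every $\eps>0$ there is $p_0>0$, depending only on $\eps$, such that if $p<p_0$, then
\[
1-\eps\le n\theta\le(2+\eps)\log\frac1p,\qquad q_N\le(2+\eps)\,\frac Nn\,p\log\frac1p\quad\text{for all }N\ge n.
\]
The constants $1$ and $2$ cannot be improved.
\end{theorem}

We now introduce memory. Let $X_k=\sum_{i=0}^da_iZ_{k-i}$, with fixed $a_i\ge0$ summing to $1$. Define $\tilde B_j$ and $\tilde J^\pm$ as before, with $(X_k)$ in place of $(Z_k)$.

\begin{theorem}\label{t:ma}
Let $F_n$ and $x_n$ be such that $p\to0$ and $H=o(n)$. Then $P(\tilde B_0\triangle B_0)=o(p)$, and the differences $\tilde J^\pm-J^\pm$ are tight given $\tilde B_0$. Consequently, Theorems \ref{t:class}(b) and \ref{t:var} hold for the moving average, with the same limits.
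\end{theorem}

\begin{remark}\label{r:ma}
By Cram\'er's theorem, $H=o(n)$ whenever $F$ is fixed, its right tail has no finite exponential moment, and $x_n=O(n)$.

Theorem \ref{t:ma} fails for general coefficients. Let $Z_i$ be Bernoulli with parameter $n^{-3}$, let $X_k=2Z_k-Z_{k-1}$, and let $x=3/2$. Then $\tilde B_0$ is typically caused by $Z_{n-1}=1$, and its cluster is a single event. In contrast, $B_0$ is caused by two unit values, and its cluster has length of order $n$. The cluster is also a single event for $a_i=2^{-i-1}$, $i\ge0$, if $x$ is midway between the two largest weights in the partial sum.
\end{remark}

The starting point for our limit theorems is an exact formula. Let $I_1,I_2,\ldots$ be the cycles, ordered by their smallest elements, of a uniform random permutation of $\{0,\dots,k-1\}$, independent of the noise. Put
\[
Z(I)=\sum_{i\in I}Z_i,\qquad Z'(I)=\sum_{i\in I}Z_{n+i},\qquad w_l(y)=P(\Sigma_l>y)+P(\Sigma_l\ge y).
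\]

\begin{proposition}\label{p:exact}
For all $F$ and $0\le k\le n$,
\begin{equation}\label{e:cycle}
\min_{0\le j\le k}S_j\overset d=\sum_{i=k}^{n-1}Z_i+\sum_s\min\bigl(Z(I_s),Z'(I_s)\bigr),
\end{equation}
and the same holds with maxima. Consequently,
\begin{equation}\label{e:exact}
m_k=E_\Q\prod_sw_{|I_s|}\bigl(Z(I_s)\bigr),\qquad q_k=p\,E_\Q\prod_s\Bigl(2-w_{|I_s|}\bigl(Z(I_s)\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{corollary}\label{c:cramer}
Let $F$ be fixed, and let $x=n\eps$ with $0<P(Z_0>\eps)<1$. Put $M(t)=Ee^{tZ_0}$, and let $\tau$ maximize $t\eps-\log M(t)$ over $t\ge0$. Then
\[
m_k\to E\langle u\rangle^k,\qquad u(\omega)=\bigl|M\bigl((1/2+\ii\omega)\tau\bigr)\bigr|^2/M(\tau).
\]
If $EZ_0=0<\eps$, then $J^+$ is tight when $M(t)<\infty$ for some $t>0$, and otherwise it tends to infinity in probability.
\end{corollary}

Since $p\theta=q_n-q_{n-1}$, the proposition also determines the law of the scan statistic over any horizon, up to a small error. Reductions to a short horizon are familiar; see Haiman (2007).

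\begin{corollary}\label{c:poisson}
For all $F$, $x$, $n$ and $N\ge1$,
\[
\Bigl|P\Bigl(\max_{0\le j<N}S_j\le x\Bigr)-e^{-Np\theta}\Bigr|\le7q_n\le112\,p\log(e/p).
\]
\end{corollary}

\begin{remark}
Every deterministic $\Psi\not\equiv0$ in \eqref{e:LK} with $\kappa<\infty$ occurs. Consider a L\'evy process with Gaussian variance $\sigma^2$, jumps $-z$ at intensity $\frac12e^{z/2}\Pi(dz)$, and jumps $-\ell$ at rate $\kappa$. Let $F$ be its law at time $1/\ell$, and choose $\eps$ so that $\tau=1$. In Corollary \ref{c:cramer} we then have $u=e^{-\Psi_\ell/\ell}$, where
\[
\Psi_\ell=\Psi-\kappa+\kappa\,\bigl|1-e^{-(1/2+\ii\omega)\ell}\bigr|^2.
\]
Hence $E\langle u\rangle^{\lfloor t\ell\rfloor}\to Ee^{-t\langle\Psi\rangle}$ as $\ell\to\infty$, and it suffices to let $\ell_n\to\infty$ slowly.

So on scales $o(n)$ every limit law is a mixture of limits obtained by exponential tilting, whatever the tails. We do not determine which mixtures occur. Tilted L\'evy processes play a similar role for the max-stable processes of Engelke and Kabluchko (2015).
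\end{remark}

\section{Preliminary calculations}\label{s:prelim}

Under $\Q$ the variables $Z_0,\dots,Z_{n-1}$ are exchangeable, and their law has relative entropy $H$ with respect to $F^n$. The other noise variables remain i.i.d.\ and independent of them.

\begin{lemma}\label{l:entropy}
Consider $N$ exchangeable variables whose law has finite relative entropy $h$ with respect to $G^N$. Let $h_t$ be the expected relative entropy, with respect to $G$, of the conditional law of one variable given $t$ others. Then $h_0\le\dots\le h_{N-1}$, these numbers sum to $h$, and any $k$ of the variables have relative entropy at most $kh/N$. In particular, $\delta_k\le(kH/2n)^{1/2}$.
\end{lemma}

\begin{proof}
Monotonicity follows from the convexity of relative entropy. By the chain rule, $k$ variables have relative entropy $h_0+\dots+h_{k-1}$. The last claim follows from Pinsker's inequality.
\end{proof}

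\begin{lemma}\label{l:two}
For $0\le k\le n$, the probability $c_k=\Q(B_k)$ is at most $p+1-k/n$.
\end{lemma}

\begin{proof}
We have $pc_k=E[P(B_0\mid Z_k,\dots,Z_{n-1})^2]$. In the Hoeffding decomposition of $1_{B_0}$, this conditioning retains the fraction $\binom{n-k}r/\binom nr\le1-k/n$ of the variance of order $r\ge1$. Hence $pc_k\le p^2+(1-k/n)p$.
\end{proof}

\begin{lemma}\label{l:overlap}
If $L$ is a probability density with respect to $F^j$, then
\begin{equation}\label{e:overlap}
\iint\min\bigl(L(z),L(z')\bigr)\,F^j(dz)F^j(dz')=\int\Bigl|\int L^{1/2+\ii\omega}dF^j\Bigr|^2\nu(d\omega).
\end{equation}
If $L$ is a nondecreasing function of $z_1+\dots+z_j$, both sides are equal to $\int L(z)\,w_j(z_1+\dots+z_j)\,F^j(dz)$.
\end{lemma}

\begin{proof}
The characteristic function of $\nu$ is $e^{-|t|/2}$. Therefore $\min(a,b)=\int a^{1/2+\ii\omega}b^{1/2-\ii\omega}\nu(d\omega)$ for $a,b\ge0$, which gives \eqref{e:overlap}. For the second claim, note that $w_j$ is the density of the minimum of two independent copies of $\Sigma_j$ with respect to the law of $\Sigma_j$.
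\end{proof}

For $j\le n$ let
\[
D_j=S_0-S_j=\sum_{i<j}(Z_i-Z_{n+i}).
\]
Call $j$ a \emph{record} if $D_j>D_i$ for all $0\le i<j$, and let $R_k$ be the number of records in $\{0,\dots,k\}$.

Put $q_{-1}=0$. By stationarity, the increments $q_l-q_{l-1}=P(B_0\cap B_1^c\cap\dots\cap B_l^c)$ are nonincreasing in $l$.

Replace $Z_i$ by $Z_i+\eta N_i$, with independent standard normal $N_i$, and $x$ by $x+\sqrt\eta$. As $\eta\to0$, the new indicators converge a.s.\ to $1_{B_j}$. Hence, in proving inequalities between $p$ and $q_k$, we may assume that $F$ is continuous. Using $x-\sqrt\eta$ instead, we obtain the same inequalities for the events $\{S_j\ge x\}$.

\begin{lemma}\label{l:records}
Let $1\le k\le n$. If $F$ is continuous, then
\begin{equation}\label{e:records}
\sum_{l=0}^kq_l=\frac p2\,E_\Q[R_k(R_k+1)],\qquad E_\Q[R_k(R_k+1)]\le16k(1+kH/n).
\end{equation}
For every $F$ we have $q_k\le16p(1+kH/n)$.
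\end{lemma}

\begin{proof}
Split $q_l$ according to the position $j$ of the maximum of $S_0,\dots,S_l$. Interchange $Z_i$ and $Z_{n+i}$ for $i<j$, and reverse the order of the pairs $(Z_i,Z_{n+i})$ with $j\le i<l$. This map preserves $P$. It turns the event that the maximum is at $j$ and exceeds $x$ into the event that $B_0$ occurs and both $j$ and $l$ are records. Summing over $j\le l\le k$ gives the identity.

Under $P$, the walk $(D_j)$ is symmetric and continuous. Its ladder epoch $T$ has generating function $1-\sqrt{1-z}$ (Feller (1971), Section XII.7). So $2T-1$ is distributed as the time at which a simple random walk first hits $1$. It follows that $P(R_k-1\ge r)$ is at most the probability that a simple random walk reaches $r$ within $2k$ steps, which is at most $e^{-r^2/4k}$. Thus $E\exp\{(R_k-1)^2/8k\}\le2$.

The entropy inequality and Lemma \ref{l:entropy} now give
\[
E_\Q(R_k-1)^2\le8k(\log2+kH/n).
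\]
Since $r(r+1)\le2(r-1)^2+4$ for integer $r$, the bound in \eqref{e:records} follows.

Finally, the increments of $(q_l)$ are nonincreasing, so $q_l\ge\frac{l+1}{k+1}q_k$ for $l\le k$. Hence $\sum_{l\le k}q_l\ge(k+2)q_k/2$, which proves the last claim.
\end{proof}

The next inequality is the source of the constant $2$ in Theorem \ref{t:sharp}.

\begin{lemma}\label{l:pinsker}
Let $G\ll F$. Consider the random walk whose step is the difference of independent variables with laws $G$ and $F$, and let $\mathcal R(G)$ be its expected number of records in $\{0,\dots,k\}$. For $0<z<1$,
\[
\Bigl(\frac{\mathcal R(G)}{k+1}\Bigr)^2\le\frac{2\bigl(1-z+\KL(G\|F)\bigr)}{(1-z^{k+1})^2}.
\]
\end{lemma}

\section{Proof of Proposition \ref{p:exact} and Corollaries \ref{c:cramer} and \ref{c:poisson}}\label{s:prop}

We use Theorem 2.2 of Spitzer (1956). It says that if real numbers $d_0,\dots,d_{k-1}$ are arranged in a uniformly random order, then their largest partial sum, the empty sum included, has the law of $\sum_s\max(0,\sum_{i\in I_s}d_i)$. By a change of sign the same is true for minima.

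Condition on $Z_k,\dots,Z_{n-1}$ and on the unordered collection of the pairs $(Z_i,Z_{n+i})$, $i<k$. This fixes $S_0$ and leaves the order of the pairs uniform. Spitzer's theorem with $d_i=Z_{n+i}-Z_i$ gives \eqref{e:cycle} and its version for maxima.

Given the cycles, the terms on the right of \eqref{e:cycle} are independent. The law of $\min(Z(I),Z'(I))$ has density $w_{|I|}$ with respect to the law of $Z(I)$, and the law of the maximum has density $2-w_{|I|}$. This proves \eqref{e:exact}. \qed

\medskip

We now prove Corollary \ref{c:cramer}. Let $G(dz)=e^{\tau z}F(dz)/M(\tau)$. By Cram\'er's theorem (Dembo and Zeitouni (1998), Section 2.2.1), $H=n(\tau\eps-\log M(\tau))+o(n)$. Hence the $\Q$-law of $(Z_0,\dots,Z_{n-1})$ has density at most $e^{o(n)}$ with respect to $G^n$. By Lemma \ref{l:entropy}, any $k$ of these variables converge to $G^k$ in total variation. This is the argument of Csisz\'ar (1984).

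By \eqref{e:exact} and Lemma \ref{l:overlap}, $m_k$ converges to
\begin{equation}\label{e:dirichlet}
E\prod_s\int u^{|I_s|}\,d\nu=E\langle u\rangle^k.
\end{equation}
The equality holds because $k$ independent draws from the random distribution $(V_s)$ induce a partition with the law of $(I_s)$; see Pitman (2006), Chapter 3.

If $EZ_0=0<\eps$, then $\tau>0$ exactly when $M(t)<\infty$ for some $t>0$. In that case $u\le u(0)<1$. Otherwise $u\equiv1$. \qed

\medskip

For Corollary \ref{c:poisson}, let $\chi_j$ be the indicator of $B_j\cap B_{j+1}^c\cap\dots\cap B_{j+n}^c$. It has mean $\lambda=p\theta\le q_n/n$ and depends only on $Z_j,\dots,Z_{j+2n-1}$. By Theorem 1 of Arratia, Goldstein and Gordon (1989),
\[
\Bigl|P\Bigl(\sum_{0\le j<N}\chi_j=0\Bigr)-e^{-N\lambda}\Bigr|\le\frac1{N\lambda}\Bigl(4nN\lambda^2+2N\sum_{-2n<i<0}E\chi_i\chi_0\Bigr).
\]
We have $\chi_i\chi_0=0$ for $-n\le i<0$. The sum of the remaining $\chi_i$ is at most the indicator of $\bigcup_{-2n<i<-n}B_i$, and this event is independent of $\chi_0$. So the right side is at most $6q_n$.

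If some $B_j$ with $0\le j<N$ occurs but $\sum_{0\le j<N}\chi_j=0$, then some $B_j$ with $N\le j<N+n$ occurs. This has probability at most $q_n$. Lemma \ref{l:records} gives the last inequality in the corollary. \qed

\section{Proof of Theorem \ref{t:detect}}\label{s:detect}

Let $\mu$ be $1/p$ times the law of $x-\sum_{i=k}^{n-1}Z_i$. Denote by $S_j^{(k)}$ the moving sums with window $k$, and put
\[
\pi(y)=P(\Sigma_k>y),\qquad\beta(y)=P\Bigl(\min_{0\le j\le k}S_j^{(k)}>y\Bigr).
\]
The variables $Z_k,\dots,Z_{n-1}$ enter each of $S_0,\dots,S_k$, and what remains of these sums is distributed as $(S^{(k)}_0,\dots,S_k^{(k)})$. Hence
\begin{equation}\label{e:reduce}
1=\int\pi\,d\mu,\qquad c_k=\int\pi^2\,d\mu,\qquad m_k=\int\beta\,d\mu.
\end{equation}

The $\Q$-law of $(Z_0,\dots,Z_{k-1})$ has density $L=\mu((-\infty,\Sigma_k))$, a nondecreasing function of $\Sigma_k$. If $L'$ is an independent copy of $L$ under $P$, then
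\[
c_k=E\min(L,L'),\qquad 1-\delta_k=E\min(L,1).
\]
Jensen's inequality and the bound $\min(L,L')\ge\min(L,1)\min(L',1)$ give
\begin{equation}\label{e:cdelta}
(1-\delta_k)^2\le c_k\le1-\delta_k.
\end{equation}
In particular, $m_k\le c_k\le1-\delta_k$.

The function $\varphi(v)=16v\log(e/v)$ is increasing and concave on $[0,1]$. Lemma \ref{l:records}, applied to the noise $-Z_i$ and the window $k$, shows that $1-\beta\le\varphi(1-\pi)$. We use Jensen's inequality for the probability measure $\pi\,d\mu$, and then \eqref{e:cdelta}:
\[
1-m_k=\int\Bigl(1-\frac\beta\pi\Bigr)\pi\,d\mu\le\int\varphi(1-\pi)\,\pi\,d\mu\le\varphi(1-c_k)\le2\varphi(\delta_k).
\]
This is the second assertion. Combined with Lemma \ref{l:entropy}, it gives
\begin{equation}\label{e:quarter}
1-m_k\le C(kH/n)^{1/4}.
\end{equation}

It remains to bound $m_k$ from below. Fix $y$ with $\pi=\pi(y)>0$, and put $h=\log(e/\pi)$. Apply \eqref{e:quarter} to the window $k$ and the level $y$. For a small absolute constant $c>0$ it shows that $\lfloor ck/h\rfloor+1$ consecutive sums $S_j^{(k)}$ all exceed $y$ with probability at least $\pi/2$.

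At most $Ch$ such groups cover $\{0,\dots,k\}$. The corresponding events are increasing in the noise, so Harris's inequality gives $\beta\ge(\pi/2)^{Ch}\ge e^{-Ch^2}$.

Under the probability measure $\pi\,d\mu$ the function $\pi$ has mean $c_k$, so it is at least $c_k/2$ with probability at least $c_k/2$. Therefore
\[
m_k\ge\frac{c_k}2\exp\{-C\log^2(2e/c_k)\},
\]
and \eqref{e:cdelta} finishes the proof. \qed

\section{Proof of Theorem \ref{t:class}}\label{s:class}

The product in \eqref{e:exact} has about $\log k$ factors. We first show that a bounded number of them suffices. Let $m_k^{(r)}$ be the expression for $m_k$ in \eqref{e:exact} with only the factors $s\le r$ retained.

\begin{lemma}\label{l:trunc}
For all $F$, $x$, $r\ge1$ and $1\le k\le n$, we have $0\le m_k^{(r)}-m_k\le C2^{-r/16}$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{s\le r}\min(Z(I_s),Z'(I_s))$, and let $l$ be the number of indices outside the first $r$ cycles. The length $|I_1|$ is uniform on $\{1,\dots,k\}$, and $El\le k2^{-r}$.

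Given the first $r$ cycles, the rest of the permutation is uniform. Let $A_0,\dots,A_l$ be the moving sums with window $l$ formed from the remaining pairs. By \eqref{e:cycle} and the argument for \eqref{e:reduce},
\[
m_k^{(r)}-m_k=\int\Delta\,d\mu,\qquad\Delta(y)=P\Bigl(Y+\min_{j\le l}A_j\le y<Y+A_0\Bigr).
\]
We bound $\Delta$ in two ways.

First, a sum of minima is at most the minimum of the sums. So $Y+A_0>y$ forces two sums with window $k$, at lag $k-l$, to exceed $y$. By Lemma \ref{l:two}, $\Delta\le\pi(\pi+2^{-r})$.

Second, condition on the terms $s=2,\dots,r$ of $Y$. Since $w\le2$, we may replace the first term by $Z(I_1)$ at the cost of a factor $2$. The resulting probability has the form $p'(1-m_l')$ for the window $|I_1|+l$ and some level. By \eqref{e:quarter}, and because $p'(\log(1/p'))^{1/4}$ is bounded, it is at most $C\min(1,(l/|I_1|)^{1/4})$. Moreover,
\[
P(l/|I_1|>2^{-r/2})\le P(|I_1|\le2^{-r/4}k)+P(l>2^{-3r/4}k)\le2\cdot2^{-r/4}.
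\]
Hence $\Delta\le C2^{-r/8}$.

Use the first bound when $\pi\le2^{-r/16}$ and the second otherwise. This gives $\Delta\le C2^{-r/16}\pi$, and \eqref{e:reduce} completes the proof.
\end{proof}

We next show that the retained factors are nearly independent once a part of the window has been revealed. For $t+j\le n$, let $L_j^t$ be the density with respect to $F^j$ of the $\Q$-conditional law of $(Z_t,\dots,Z_{t+j-1})$ given $\cF_t$. It is a nondecreasing function of the sum of its arguments. Define
\begin{align*}
\phi_j^t(\omega,\lambda)&=\int L_j^t(z)^{1/2+\ii\omega}e^{\ii\lambda(z_1+\dots+z_j)}F^j(dz),\\
\alpha_j^t&=E_\Q\bigl[w_j(Z_t+\dots+Z_{t+j-1})\mid\cF_t\bigr].
\end{align*}
By Lemma \ref{l:overlap},
\begin{equation}\label{e:alpha}
\alpha_j^t=\int|\phi_j^t(\omega,0)|^2\,\nu(d\omega).
\end{equation}
The left side of \eqref{e:overlap} can only increase on passing to a marginal, so $\alpha_j^t$ is nonincreasing in $j$. Let $T$ be uniform on $\{0,\dots,\lfloor n/2\rfloor\}$ and independent of everything else.

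\begin{lemma}\label{l:slow}
For $j,l\le n/4$ and all $\omega,\lambda$,
\begin{equation}\label{e:mult}
E_\Q\bigl|\phi_{l+j}^T-\phi_l^T\phi_j^T\bigr|^2\le C_\omega\,l/n.
\end{equation}
For $k\le n/4$,
\begin{equation}\label{e:factor}
\Bigl|m_k^{(r)}-E_\Q\prod_{s\le r}\alpha^T_{|I_s|}\Bigr|\le C_r(k/n)^{1/2}.
\end{equation}
The constants depend only on $\omega$ and on $r$, respectively.
\end{lemma}

\begin{proof}
By exchangeability, $L_j^t$ is also the conditional density of the last $j$ variables of the window. So, for fixed $j$, both $L_j^t(z)$ and $\alpha_j^t$ are $\Q$-martingales in $t$.

We have $|(v^{1/2+\ii\omega})''|=(1+4\omega^2)|(\sqrt v)''|$. Thus, for every complex $\zeta$ with $|\zeta|=1$, the function
\[
v\mapsto(1+4\omega^2)\sqrt v+\mathrm{Re}\bigl(\zeta v^{1/2+\ii\omega}\bigr)
\]
is nonnegative and concave. Also $\int(L_j^t)^{1/2}dF^j\le1$. It follows that the real and imaginary parts of $\phi_j^t$ are differences of nonnegative supermartingales bounded by $2+4\omega^2$.

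A supermartingale $(Y_i)$ with values in $[0,b]$ satisfies
\[
E(Y_{i+1}-Y_i)^2\le EY_{i+1}^2-EY_i^2+2b\,E(Y_i-Y_{i+1}),
\]
so the sum of its expected squared increments is at most $3b^2$. Applying this along each residue class modulo $l$, we obtain
\begin{equation}\label{e:slow}
E_\Q|\phi_j^{T+l}-\phi_j^T|^2\le C_\omega l/n,\qquad E_\Q|\alpha_j^{T+l}-\alpha_j^T|^2\le Cl/n.
\end{equation}

The density $L^t_{l+j}$ is the product of $L_l^t$ and $L_j^{t+l}$. Hence, by the Cauchy--Schwarz inequality,
\[
|\phi_{l+j}^t-\phi_l^t\phi_j^t|^2\le E_\Q\bigl[|\phi_j^{t+l}-\phi_j^t|^2\mid\cF_t\bigr],
\]
which proves \eqref{e:mult}.

For \eqref{e:factor}, condition on the cycle lengths. By exchangeability we may take the cycles to be consecutive blocks starting at $T$. Replace the last factor by its conditional expectation given the preceding variables, and then, using \eqref{e:slow}, by $\alpha^T_{|I_r|}$. Repeat for the other factors, all of which are bounded by $2$.
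\end{proof}

We can now prove the theorem. Let $\varrho_j^{(n)}$ be the image under $\log L_j^T$ of the measure $(L_j^T)^{1/2}F^j$. Its Fourier transform is $\phi_j^T(\cdot,0)$. It belongs to the set of measures $\varrho$ with $\int e^{\pm z/2}\varrho(dz)\le1$, which is weakly compact.

For part (a), pass to a subsequence along which $(\varrho^{(n)}_j)_{j\ge1}$ converges in law. By \eqref{e:mult} the limit has the form $(\varrho^{*j})_{j\ge1}$. Now use \eqref{e:factor} with $r=k$, together with \eqref{e:alpha} and \eqref{e:dirichlet}.

For part (b), we may replace $\ell_n$ by an asymptotically equivalent sequence of integers such that every fixed integer eventually divides $\ell_n$. Pass to a subsequence along which $\varrho^{(n)}_{t\ell_n}$ converge in law, jointly for rational $t>0$, to random measures $\varrho_t$. By \eqref{e:mult}, a.s.\ $\varrho_{s+t}=\varrho_s*\varrho_t$ for all such $s,t$.

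If $\varrho_1=0$, then all $\varrho_t$ vanish, and we put $\kappa=\infty$. Otherwise $\varrho_1$ is a multiple of an infinitely divisible law. Then $|\hat\varrho_t|^2=e^{-t\Psi}$, where
\[
\Psi(\omega)=\kappa'+\sigma^2\omega^2+\int_0^\infty(1-\cos\omega z)\,\Pi(dz).
\]
The symmetrization of $\varrho_1$ integrates $e^{z/2}$ to at most $1$. By the formula for exponential moments of infinitely divisible laws, this means that
\[
\kappa:=\kappa'-\sigma^2/4-\int_0^\infty(\cosh(z/2)-1)\,\Pi(dz)\ge0.
\]
So $\Psi$ has the form \eqref{e:LK}.

By \eqref{e:alpha}, the variables $\alpha^T_{\lfloor t\ell_n\rfloor}$ converge jointly in law to $\int e^{-t\Psi}d\nu$ for rational $t>0$. They are monotone in $t$ and the limit is continuous, so the convergence in law is locally uniform on $(0,\infty)$.

Take $k\sim t\ell_n$ with $t>0$. The vector $(|I_1|,\dots,|I_r|)/k$ is independent of the noise and converges in law to $(V_1,\dots,V_r)$. Hence \eqref{e:factor} gives
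\[
m_k^{(r)}\to E\prod_{s\le r}\int e^{-tV_s\Psi}\,d\nu=E\exp\Bigl\{-t\sum_{s\le r}V_s\Psi(\omega_s)\Bigr\}.
\]
Letting $r\to\infty$ and using Lemma \ref{l:trunc}, we find that $m_k\to Ee^{-t\langle\Psi\rangle}$. In view of \eqref{e:joint}, this is the claim. \qed

\section{Proof of Theorem \ref{t:var}}\label{s:var}

For part (a) we repeat the last argument in two dimensions. Let $\varrho_j^{(n)}$ now be the image of $(L_j^T)^{1/2}F^j$ under
\[
z\mapsto\bigl(\log L_j^T(z),\ (z_1+\dots+z_j)/\sqrt{\ell_n}\bigr).
\]
By the Cauchy--Schwarz inequality, its second marginal gives any set $A$ mass at most $P(\Sigma_j/\sqrt{\ell_n}\in A)^{1/2}$. This provides tightness. The bound \eqref{e:mult} is uniform in $\lambda$, so a subsequential limit is again a convolution semigroup.

Fix a realization with $\varrho_1\ne0$, and let $(\xi,\eta)$ have the normalized law $\varrho_1$, which is infinitely divisible. By the central limit theorem and the bound above, $\eta$ has no atoms and its tails are $O(e^{-y^2/4})$. An infinitely divisible law with such tails has no L\'evy measure (Sato (1999), Theorem 26.1). So $\eta$ is a nondegenerate Gaussian variable, and $\xi=\xi_1+\xi_2$, where $(\xi_1,\eta)$ is Gaussian and the jump part $\xi_2$ is independent of it.

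Each $L_j^T$ is monotone in the sum. Hence the support of $(\xi,\eta)$ contains no two points $(a,y)$ and $(a',y')$ with $y<y'$ and $a>a'$. If $\xi_2$ were nondegenerate, the support would contain two distinct parallel lines, each parametrized by $y$, and hence two such points. Therefore $\Pi=0$.

\medskip

For part (b), choose $u_n=o(\sqrt n)$ with $nP(|Z_0|>u_n)\to0$. This is possible because the variance is finite. Call $Z_i$ \emph{big} if $Z_i>u_n$. Let $K_n$ be the number of big values among $Z_0,\dots,Z_{n-1}$, and let $Y_n\sqrt n$ be $x_n$ minus their sum.

Pass to a subsequence along which $(K_n,Y_n)\Rightarrow(K,Y)$ under $\Q$. By Skorokhod's representation we may treat this convergence as almost sure. Since $x_n/\sqrt n\to\infty$, we have $Y=\infty$ on $\{K=0\}$.

Given $(K_n,Y_n)$, the positions of the big values are uniform. The other $n-K_n$ variables in the window are i.i.d.\ with law $F_n'=F(\,\cdot\mid(-\infty,u_n])$, conditioned on their sum exceeding $Y_n\sqrt n$. Note that $(F_n')^n$ is within $o(1)$ of $F^n$ in total variation.

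Let $k=\lfloor tn\rfloor$. Since $B_k$ is independent of $\cF_k$,
\begin{equation}\label{e:forget}
\Q(B_k\cap A)\le P(A)\qquad\text{for all }A\in\cF_k.
\end{equation}
Let $A_n$ be the event that none of $Z_0,\dots,Z_{k-1}$ is big. By \eqref{e:forget},
\[
m_k=\Q(\{J^+>k\}\cap A_n)+o(1).
\]
Furthermore, $\Q(A_n\mid K_n,Y_n)\to(1-t)^K$. So the case $K=\infty$ contributes nothing.

Suppose that $K<\infty$ and $Y<\infty$. The event on which the remaining variables are conditioned has probability tending to $P(W(1)>Y)>0$. On $A_n$ the big values stay in the window up to time $k$. By Donsker's theorem,
\[
\Q(J^+>k\mid K_n,Y_n,A_n)\to\gamma_t(Y).
\]
Here we use that $\min_{s\le t}(W(s+1)-W(s))$ has no atoms, since it contains the independent summand $W(1)-W(t)$.

Suppose, finally, that $K<\infty$ and $Y=\infty$. By Harris's inequality, the conditioned variables $(\zeta_i)$ stochastically dominate i.i.d.\ variables $(\zeta_i^0)$ with law $F_n'$. By Strassen's theorem and a random relabelling, we may couple them so that the pairs are exchangeable and $\Delta_i=\zeta_i-\zeta_i^0\ge0$.

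With probability tending to $1$ we have $\max_i\Delta_i\le2u_n$. Also $\sum_i\Delta_i/\sqrt n\to\infty$ in probability. Given the unordered $\Delta_i$, the sum of the first $k$ of them has mean at least $(k/n)\sum_i\Delta_i$ and variance at most $\max_i\Delta_i\sum_i\Delta_i$. By Chebyshev's inequality, on $A_n$ we get $\Sigma_k/\sqrt n\to\infty$ in conditional probability.

But \eqref{e:forget} gives $\Q(B_k\cap\{\Sigma_k>v\sqrt n\})\le v^{-2}$ for every $v>0$. So this case contributes nothing either, in agreement with $\gamma_t(\infty)=0$. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

Part (a) follows from Lemmas \ref{l:two} and \ref{l:records}. Since the increments of $(q_l)$ are nonincreasing and $p\theta=q_n-q_{n-1}$,
\begin{equation}\label{e:theta}
p(1-q_n)\le q_{2n}-q_n\le np\theta\le q_n-p.
\end{equation}
The first inequality holds because $B_{2n}$ is independent of $B_0,\dots,B_n$. By part (a), $q_n\to0$ uniformly as $p\to0$. This proves the lower bound on $n\theta$, and it reduces the upper bound to the bound on $q_N$.

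To bound $q_N$ we may assume that $F$ is continuous. We may also assume that $H\le n$, since otherwise $q_N\le(N+1)p\le2NpH/n$. Fix $v\ge2$ and put $k=\lceil vn/H\rceil$, so that $k\ge v$ and $v\le kH/n\le v+1$. The symbols $o$ and $O$ below refer to $H\to\infty$ with $v$ fixed, uniformly in everything else.

\smallskip
\emph{Step 1: reduction to records.} Let $\vartheta=\Q(S_0>S_j\text{ for }0<|j|\le k)$. Considering the position of the maximum, we get
\begin{equation}\label{e:localmax}
q_N\le Np\vartheta+2q_k=Np\vartheta+O(p).
\end{equation}
Divide the pairs $(Z_i,Z_{n+i})$, $0\le i<n$, into consecutive blocks of length $k$. Let $R^{(1)},R^{(2)},\ldots$ be the numbers of records of the corresponding walks.

Under $\Q$, the walks $S_0-S_j$ and $S_0-S_{-j}$, $0\le j\le k$, have the joint law of the walks of two such blocks. Let $i,j\le k$. Reversing the order of the first $i$ steps of one walk and the first $j$ steps of the other shows that $i$ and $j$ are records of the respective walks with probability at least $\vartheta$. Hence
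\begin{equation}\label{e:RR}
(k+1)^2\vartheta\le E_\Q[R^{(1)}R^{(2)}].
\end{equation}

\emph{Step 2: conditioning.} Let $b=\lfloor\sqrt H\rfloor$, so that $bk=o(n)$. Let $G_t$ be the $\Q$-conditional law of $Z_t$ given $\cF_t$, and put $h_t=E_\Q\KL(G_t\|F)$. By Lemma \ref{l:entropy},
\[
h_{2bk}\le H/(n-2bk)=(1+o(1))H/n.
\]
Choose $t\in\{bk,(b+1)k,\dots,(2b-1)k\}$ with $h_{t+k}-h_t\le h_{2bk}/b$. Let $R$ be the number of records of the block starting at $t$, and put $X=E_\Q[R\mid\cF_t]$.

Let $\bar R$ be the average of $R^{(1)},\dots,R^{(b)}$. By exchangeability,
\[
E_\Q[R^{(1)}R^{(2)}]=E_\Q[X\bar R]\le\tfrac12E_\Q X^2+\tfrac12E_\Q[R^{(1)}R^{(2)}]+\tfrac1{2b}E_\Q R^2.
\]
By \eqref{e:records}, $E_\Q R^2=O(k)$. Therefore
\begin{equation}\label{e:X}
E_\Q[R^{(1)}R^{(2)}]\le E_\Q X^2+o(k).
\end{equation}

\emph{Step 3: comparison with an i.i.d.\ block.} By the chain rule, the conditional law of $(Z_t,\dots,Z_{t+k-1})$ given $\cF_t$ has expected relative entropy
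\[
\sum_{i<k}(h_{t+i}-h_t)\le kh_{2bk}/b=o(1)
\]
with respect to $G_t^k$. So the total variation distance $\Delta$ between these two laws satisfies $E_\Q\Delta=o(1)$. A maximal coupling and the Cauchy--Schwarz inequality give
\[
X\le\mathcal R(G_t)+(\Delta Y)^{1/2},\qquad Y=E_\Q[R^2\mid\cF_t].
\]

Given $\cF_t$, the rest of the window is again conditioned on its sum exceeding a level. This event has probability $p_t=P(B_0\mid\cF_t)$, so \eqref{e:records} gives
\[
Y\le16k\bigl(1+k\log(1/p_t)/(n-t)\bigr).
\]
Since $\Q(p_t\le pe^{-y})\le e^{-y}$ for all $y>0$, we have $E_\Q Y^2=O(k^2)$. Hence $E_\Q[\Delta Y]=o(k)$.

Apply Lemma \ref{l:pinsker} with $1-z=\sqrt v/k$, which is at most $H/(n\sqrt v)$. It gives
\[
\frac{E_\Q\mathcal R(G_t)^2}{(k+1)^2}\le\bigl(C_v+o(1)\bigr)\frac Hn,\qquad C_v=\frac{2(1+v^{-1/2})}{(1-e^{-\sqrt v})^2}.
\]
In particular $E_\Q\mathcal R(G_t)^2=O(k)$, so that $E_\Q X^2\le E_\Q\mathcal R(G_t)^2+o(k)$. By \eqref{e:RR} and \eqref{e:X}, $\vartheta\le(C_v+o(1))H/n$. Since $C_v\to2$ as $v\to\infty$, the bound on $q_N$ follows from \eqref{e:localmax}.

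\smallskip
\emph{Step 4: optimality.} For Bernoulli noise with parameter $n^{-2}$ and $x=0$, we have $q_n=P(B_0\cup B_n)\le2p$. So $n\theta\le1$ by \eqref{e:theta}.

For standard normal noise and $x=y\sqrt n$, let $n\to\infty$. For $a=1,2$,
\[
q_{an}\to P\Bigl(\max_{0\le s\le a}(W(s+1)-W(s))>y\Bigr).
\]
By the theorem of Pickands (1969), applied to the covariance $(1-|s|)_+$, this limit is asymptotic to $ay^2P(W(1)>y)$ as $y\to\infty$. Since $y^2\sim2H$, both $q_n/(pH)$ and $(q_{2n}-q_n)/(pH)$ come arbitrarily close to $2$. By \eqref{e:theta}, so does $n\theta/H$. \qed

\section{Proof of Theorem \ref{t:ma}}\label{s:ma}

The $j$th moving sum of $(X_k)$ is $\sum_ia_iS_{j-i}$. Thus $\tilde B_j$ occurs if all of $B_{j-d},\dots,B_j$ occur, and it fails if all of them fail. By \eqref{e:quarter},
\[
P(\tilde B_0\triangle B_0)\le d\,P(B_0\triangle B_1)=2dp(1-m_1)=o(p).
\]
So we may work under $\Q$. With probability $m_d\to1$, the events $B_{-d},\dots,B_0$ all occur, and then $\tilde J^+\ge J^+$. It remains to show that $d+1$ consecutive events $B_j$ fail within a tight time after $J^+$.

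Fix $\eps>0$ and an integer $l$. By Lemma \ref{l:two}, $\Q(J^+>(1-\eps)n)\le\eps+o(1)$.

For $j\le(1-\eps)n$, the event $A_j=B_0\cap\{J^+=j\}$ is symmetric in $Z_j,\dots,Z_{n-1}$, and it does not involve $Z_{n+j},Z_{n+j+1},\ldots$. By Lemma \ref{l:entropy}, given $A_j$, the pairs $(Z_i,Z_{n+i})$ with $j\le i<j+l$ have relative entropy at most $\frac l{\eps n}\log(1/P(A_j))$ with respect to their unconditional law. Averaging over $j$ gives
\[
\sum_{j\le(1-\eps)n}\Q(A_j)\,\frac l{\eps n}\log\frac1{P(A_j)}\le\frac{l(H+\log n)}{\eps n}\to0.
\]
So, up to an error $\eps+o(1)$ in total variation, $(S_{J^++i}-S_{J^+})_{0\le i\le l}$ is a symmetric random walk.

For a symmetric random walk, the gaps between weak descending ladder epochs are i.i.d.\ and equal $1$ with probability at least $1/2$. They exceed $j$ with probability at most $\binom{2j}j4^{-j}$ (Feller (1971), Section XII.7). Hence $d+1$ consecutive ladder epochs occur by time $l$ with probability tending to $1$ as $l\to\infty$, uniformly in the law of the step. At these epochs $S_{J^++i}\le S_{J^+}\le x$.

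This proves that $\tilde J^+-J^+$ is tight. Reversing time gives the same conclusion for $\tilde J^--J^-$. \qed

\appendix
\section*{Appendix: Proof of Lemma \ref{l:pinsker}}

Let $(D_j)$ denote the walk in the lemma, and put $s_j=P(D_1>0,\dots,D_j>0)$, with $s_0=1$. Reversing the steps shows that $\mathcal R(G)=s_0+\dots+s_k$. The sequences $(s_j)$ and $(z^j)$ are both nonincreasing. By Chebyshev's sum inequality and Sparre Andersen's formula (Feller (1971), Section XII.7),
\[
(1-z^{k+1})\frac{\mathcal R(G)}{k+1}\le(1-z)\sum_{j\ge0}s_jz^j=\exp\Bigl\{-\sum_{j\ge1}\frac{z^j}jP(D_j\le0)\Bigr\}.
\]

Let $g=dG/dF$ and $\phi(\omega)=\int g^{1/2+\ii\omega}dF$. Let $L$ be the density of $G^j$ with respect to $F^j$. Write $P(D_j\le0)$ as an integral of $L(y)$ over the pairs $(y,y')$ with $\sum y_i\le\sum y_i'$, and bound $L(y)$ from below by $\min(L(y),L(y'))$. By symmetry and \eqref{e:overlap},
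\[
2P(D_j\le0)\ge\int|\phi|^{2j}\,d\nu.
\]

We have $\int\log(1/4+\omega^2)\,\nu(d\omega)=0$. So Jensen's inequality gives
\[
\Bigl((1-z^{k+1})\frac{\mathcal R(G)}{k+1}\Bigr)^2\le\exp\int\log(1-z|\phi|^2)\,d\nu\le\int\frac{1-z|\phi(\omega)|^2}{1/4+\omega^2}\,\nu(d\omega).
\]
Next,
\[
1-z|\phi|^2\le(1-z)+(2-2\,\mathrm{Re}\,\phi)=(1-z)+\int|g^{1/2+\ii\omega}-1|^2\,dF,
\]
and
\[
\int\frac{\cos\omega t}{1/4+\omega^2}\,\nu(d\omega)=(2+|t|)e^{-|t|/2}.
\]
Taking $t=0$, we see that the term $1-z$ contributes $2(1-z)$. Taking $t=\log g$, we get
\[
\int\frac{|g^{1/2+\ii\omega}-1|^2}{1/4+\omega^2}\,\nu(d\omega)=
\begin{cases}2(g\log g-g+1),&g\le1,\\ 2(g-1-\log g),&g\ge1.\end{cases}
\]
For $g\ge1$ we have $2(g-1)\le(g+1)\log g$, so in both cases the value is at most $2(g\log g-g+1)$. The integral of this expression with respect to $F$ is $2\,\KL(G\|F)$. \qed

\end{document}
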